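\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bounded corrections to Starobinsky's inflationary model:\\ optimal stability of the primordial spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

We study the theories $f(R)=R+\alpha R^2+g(R)$ with $f''>0$ and $\alpha|g|\le\delta$, assuming no further bound on the derivatives of $g$. Without using the slow-roll approximation, we prove that for small $\delta$ the scalar spectrum and the tensor-to-scalar ratio differ from Starobinsky's by a relative amount $O(\sqrt\delta)$ at every wavenumber. The exponent $1/2$ is optimal. The band-averaged amplitude, tilt and running change only by $O(\delta)$, and we find the optimal coefficients. The local tilt obeys no bound at all. For the exponential correction of Fabris, Miranda and Piattella, the spectra are Starobinsky's up to a shift in the number of e-folds and an exponentially small remainder.

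\section{Introduction}

Inflation explains the primordial perturbations as amplified vacuum fluctuations. When it is driven by a scalar field with potential $V(\phi)$, its predictions are usually expressed through
\begin{equation}\label{slow}
\epsilon_V=\frac12\Big(\frac{V_{,\phi}}{V}\Big)^2,\quad \eta_V=\frac{V_{,\phi\phi}}{V},\quad n_s\simeq1-6\epsilon_V+2\eta_V,\quad r\simeq16\epsilon_V ,
\end{equation}
in units $M_{Pl}=1$. These formulas involve two derivatives of the potential. They say nothing about a correction to the Lagrangian of which we know only that it is small.

The question matters for Starobinsky's model $f=R+\alpha R^2$ \cite{star,dft}, whose tilt lies somewhat below the value preferred by recent data \cite{act}. Fabris, Miranda and Piattella \cite{fmp} tested its robustness by adding the term $-2\Lambda e^{-\alpha R}$. Using \eqref{slow} with $\alpha\Lambda=0.1$, they found a nearly unchanged $n_s$, and they asked whether the new term can increase $r$. Other deformations have since been treated by slow-roll expansions, resummations and numerical integration \cite{spot,bow,duz,piva,ks}. These works concern smooth families of Lagrangians, or expansions that require control of their derivatives. The error bounds of the uniform approximation \cite{habib} also involve derivatives of the background. Stability estimates of scattering theory, such as \cite{hitrik}, measure the perturbation of the Schr\"odinger potential in an integral norm. In our problem that perturbation contains $g''$ and need not be small.

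Here we treat all corrections with $\alpha|g|\le\delta$ that respect the usual stability condition $f''>0$. Theorem~1 bounds the change of the exact linear spectra in terms of $\delta$ alone. Theorem~2 shows that the orders in $\delta$ are optimal and gives the coefficients. Theorem~3 answers the question of \cite{fmp}. To our knowledge, bounds of this kind have not been given before.

Several ingredients are known. We use the Hamilton--Jacobi description of the attractor \cite{sb} and the Jost function of scattering theory \cite{cs}. At first order in the correction, our variation formula reduces to generalised slow roll \cite{gsr}. The extremal examples use the subhorizon resonance of \cite{res}, with a frequency that drifts so as to stay in phase with one mode.

\section{Inflation from $f(R)$ theories near\\ Starobinsky's model}

We set $\alpha=1$, since $\alpha$ only multiplies both spectra by a common factor. Fix $R_*\ge0$ and $0<\delta\le\mu\le1$. Let $\mathcal F(\delta,\mu)$ be the set of $C^2$ functions $f=R+R^2+g$ such that
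\begin{equation}\label{class}
|g|\le\delta,\qquad f''>0,\qquad g''\le\mu f''\qquad\text{for }R\ge R_* .
\end{equation}
For $\mu=1$ the last condition holds automatically, and this is the main case. Nothing is assumed below $R_*$.

We take $\delta\le\delta_*$, where $\delta_*\le1/100$ is a sufficiently small absolute constant. The constants $C$, and those in $O(\cdot)$, are absolute unless we say otherwise. An index $0$ refers to $g=0$. We follow the evolution until $F\equiv f'$ reaches $F_1=2+2R_*$. For $R_*=0$ this is just past the point where $\epsilon_V=1$ in Starobinsky's model.

In the Einstein frame \cite{dft},
\begin{equation}
\phi=\sqrt{\tfrac32}\ln F,\qquad V=\frac{W}{2F^2},\qquad W(F)=\sup_{R\ge R_*}(FR-f)\equiv\frac{(F-1)^2}{4}+w(F).
\end{equation}
Convexity gives $f'(R_*)\le1+2R_*+2\sqrt{2\delta}$, so the supremum is attained at $f'(R)=F$ whenever $F\ge F_1-\frac12$. In this range $|w|\le\delta$ and $w''=-g''/(2f'')\ge-\mu/2$. Taylor's formula at $F\pm t$ then gives
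\begin{equation}\label{landau}
|w'|\le\frac{2\delta}{t}+\frac{\mu t}{4}.
\end{equation}
Choosing $t=\frac12\sqrt{\delta/\mu}$ and using $|w''|\le w''+\mu$, we obtain for $F\ge F_1$
\begin{equation}\label{w}
|w|\le\delta,\qquad |w'|\le C\sqrt{\delta\mu},\qquad\int_F^{F+1}|w''|\,dF\le C\mu .
\end{equation}

Smallness of $g$ relative to $R^2$ would not be enough. A de Sitter point occurs where $w'=-\frac12+O(1/F)$. For $\mu=1$ and large $F$, eq.~\eqref{landau} gives $|w'|\le\sqrt{2\delta}$, a value approached by a parabolic arc falling from $\delta$ to $-\delta$. Hence de Sitter points at arbitrarily large curvature are impossible for $\delta<1/8$ and possible for $\delta>1/8$.

We now write the flat FLRW equations as a dynamical system. Let $H$ be the Einstein-frame Hubble rate, and define $u$, $h$ and $c$ by
\[
u=1/F,\qquad h=\sqrt{24}\,H=1-u+cu^2 .
\]
The Hamilton--Jacobi equation $2H_{,\phi}^2=3H^2-V$ becomes
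\begin{equation}\label{HJ}
c_{,F}=\Phi\equiv\nu-1+2cu,\qquad \nu\equiv\tfrac32\sqrt{2c(1-u)+c^2u^2-4w},
\end{equation}
and the first Hubble-flow parameter is $\epsilon_H=\frac43(\nu u/h)^2$. No derivative of $w$ appears.

Consider the strip $\frac16\le c\le\frac13$, with $u\le\frac12$ and $|w|\le0.01$. In it,
\[
\tfrac12\le h\le1,\qquad \tfrac12\le\nu\le\tfrac43,\qquad \partial_c\Phi=\frac{9h}{4\nu}+2u\ge\tfrac34 .
\]
At $c=\frac16$ we have $\nu^2\le0.84-\frac34u+\frac1{16}u^2<(1-u/3)^2$, so $\Phi<0$. At $c=\frac13$ we have $\Phi\ge\frac32[\frac23(1-u)-0.04]^{1/2}-1+\frac23u$. This lower bound is concave in $u$ and positive at $u=0$ and $u=\frac12$, so $\Phi>0$.

Thus, as $F$ decreases, solutions stay in the strip and approach one another exponentially. Letting the initial value of $F$ tend to infinity, we obtain a unique solution that lies in the strip for all $F\ge F_1$. This is the inflationary attractor, and it is our background from now on.

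Let $N$ be the number of e-folds before $F_1$, and normalise $a=\sqrt{24}\,e^{-N}$ in every theory. Let $s-1$ be the conformal time remaining before $F_1$, and put $\ell=\ln s$ and $\xi=se^{-N}$. Then
\begin{equation}\label{time}
N_{,F}=\frac{3h}{4\nu},\qquad s_{,F}=\frac{3e^N}{4\nu},\qquad \xi_{,F}=\frac{3(1-h\xi)}{4\nu},\qquad \dot F=\frac43\nu\xi ,
\end{equation}
where a dot means $d/d\ell$ throughout. Since $\xi(F_1)=1$, we have $1\le\xi\le2$. The scalar and tensor perturbations are governed by
\begin{equation}\label{pump}
z_S=a\sqrt{2\epsilon_H}=\frac{8\xi\nu}{shF},\qquad z_T=a=\frac{\sqrt{24}\,\xi}{s}.
\end{equation}
We compare them with Starobinsky's at equal $s$, writing $\sigma=\ln(z/z_0)$. We also define
\[
j(F)=c(F)-c_0(F),\qquad \varrho=\delta+F^{-1}\ln F .
\]

\begin{lemma}\label{back}
For scalar perturbations,
\begin{equation}\label{sig}
|\sigma|\le C\delta,\qquad|\dot\sigma|\le C\sqrt{\delta\mu},\qquad\int_\ell^{\ell+1}|\ddot\sigma|\,d\ell\le C\mu .
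\end{equation}
More precisely, $|j|\le C\delta$, $\xi=1+O(u)$, $\ell(F)-\ell_0(F)=O(\delta\varrho F)$, and
\begin{equation}\label{fine}
\sigma=\tfrac94j-\tfrac92w+O(\delta\varrho),\qquad \dot j=\tfrac43\sigma+O(\delta\varrho),\qquad\ddot\sigma=-8\xi^2w''+O(\sqrt\delta).
\end{equation}
For tensor perturbations, \eqref{sig} holds with $\mu=\delta$, and $\sigma=O(\delta\varrho)$.

In both cases let $z_t=z_0e^{t\sigma}$, $0\le t\le1$, and $p=d\ln z_t/ds$. Then $sp=-1+O(\sqrt\delta+u)$, and there is an absolute constant $A\ge1$ such that
\begin{equation}\label{adm}
-A\le sp\le0,\qquad\int_s^{2s}\Big|\frac{dp}{ds}\Big|\,ds\le\frac As .
\end{equation}
\end{lemma}

\begin{proof}
We use one elementary estimate. If $y$ is bounded and $y_{,F}=\kappa y+q$ with $\kappa\ge\kappa_0>0$, then $|y(F)|\le\int_F^\infty e^{-\kappa_0|F'-F|}|q|\,dF'$. If instead $\kappa\le-\kappa_0$ and $y(F_1)=0$, the same holds with the integral over $[F_1,F]$. In both cases $q=O(1)$ gives $y=O(1)$, and $q=O(u)$ gives $y=O(u)$.

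For $w=0$ and $c=2/9$ we have $\Phi=O(u)$. Therefore $c_0-\frac29$, $\nu_0-1$, $\xi_0-1$, $c_{0,F}$ and $\xi_{0,F}$ are all $O(u)$. Subtracting the equations of the two theories at equal $F$ gives
\[
j,\ \nu-\nu_0=O(\delta),\qquad h-h_0=ju^2,\qquad \xi-\xi_0=O(\delta u),
\]
where the last estimate uses $1-h_0\xi_0=O(u)$. Since $j_{,F}=\nu-\nu_0+2ju$,
\[
(N-N_0)_{,F}=-\tfrac34j_{,F}+O(\delta^2+\delta u).
\]
Integration gives $\ell-\ell_0=O(\delta\varrho F)$.

At equal $\ell$, the two values of $F$ therefore differ by a factor $1+O(\delta\varrho)$. Because $c_{0,F}$ and $\xi_{0,F}$ are $O(u)$, the two values of $X=(u,c,\xi)$ differ by $(0,j,0)+O(\delta\varrho)$. Expanding \eqref{pump} and using $\dot j=\dot F(\nu-\nu_0+2ju)$ gives the first two relations in \eqref{fine}, and the estimate of the tensor $\sigma$.

By \eqref{HJ} and \eqref{time}, $\dot X$ and $\dot F$ are smooth functions of $(X,w)$ on a compact set. Using $\partial_w\nu=-9/(2\nu)$, we find
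\begin{equation}\label{deriv}
\frac{d\ln z_S}{d\ell}=\Pi_1(X,w)-\frac{6\xi}{\nu}w',\qquad\frac{d^2\ln z_S}{d\ell^2}=\Pi_2(X,w,w')-8\xi^2w'',
\end{equation}
where $\Pi_1$ and $\Pi_2$ are fixed smooth functions. The first two derivatives of $\ln z_T$ are smooth functions of $(X,w)$ alone. Together with \eqref{w}, this proves \eqref{sig}, the last relation in \eqref{fine}, and all the claims on $p$ except $p\le0$.

For $z_T$ we have $sp_0=-h_0\xi_0\le-\frac12$. For $z_S$, the Klein--Gordon equation gives
\begin{equation}\label{KG}
-\frac{d\ln\sqrt{\epsilon_H}}{dN}=(3-\epsilon_H)\Big(\sqrt{\epsilon_V/\epsilon_H}-1\Big).
\end{equation}
In Starobinsky's model $0<\epsilon_H\le3$ and $\nu_0\le\frac54$, so $\sqrt{\epsilon_V/\epsilon_H}=h_0/[\nu_0(1-u)]\ge\frac45$. Hence $d\ln z_0/dN\le-\frac25$ and $sp_0\le-\frac15$. Finally, $sp=sp_0+t\dot\sigma\le0$ when $\delta_*$ is small enough.
\end{proof}

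\section{Bounded extensions of the Starobinsky model}

A prime on a function of $s$ now means $d/ds$, while $w'$ remains $dw/dF$. For any $z$ obeying \eqref{adm}, the Bunch--Davies mode $v=z\zeta$ solves
\begin{equation}
v''+(k^2-U)v=0,\qquad U=p'+p^2,\qquad v\sim e^{iks}\quad(s\to\infty).
\end{equation}
With $D(k)=\zeta(1)$, the spectra on the final slice are
\[
P_S=\frac{k^2|D_S|^2}{4\pi^2},\qquad P_T=\frac{2k^2|D_T|^2}{\pi^2},\qquad r=\frac{P_T}{P_S}.
\]
A mode with $k\ll1$ leaves the horizon about $N_k=-\ln k$ e-folds before this slice.

We allow complex $k\ne0$ with $\Im k\ge0$. Since $\int_s^\infty|U|\le C/s$, the Volterra equation for $v$ shows \cite{cs} that $D$ is continuous there and holomorphic for $\Im k>0$. It also gives
\begin{equation}\label{jost}
v=e^{iks}\Big[1+O\Big(\frac1{|k|s}\Big)\Big],\qquad v'=ike^{iks}\Big[1+O\Big(\frac1{|k|s}\Big)\Big]\qquad(|k|s\ge1).
\end{equation}
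Let $d$ solve $(z^2d')'+k^2z^2d=0$, the same equation as $\zeta$, with $d=0$ and $z^2d'=1$ at $s=1$. The Wronskian $z^2(\zeta d'-\zeta'd)$ equals $D$. Define
\[
G=\frac{z^2\zeta d}{D},\qquad\Gamma=\frac{z^2(\zeta d)'}{D}=G'-2pG .
\]

\begin{lemma}\label{kernel}
Under \eqref{adm}, $D\ne0$. For all $s\ge1$,
\begin{equation}\label{kb}
|kG|+|\Gamma|+|\Gamma'/k|\le C .
\end{equation}
If $\Im k>0$, then $\Gamma(\infty)=0$ and $\int_1^\infty|\Gamma'|\,ds\le C|k|/\Im k$.
\end{lemma}

\begin{proof}
Introduce the reflection coefficients
\[
\beta_+=\frac{ik\zeta-\zeta'}{ik\zeta+\zeta'},\qquad\beta_-=\frac{ikd+d'}{ikd-d'} .
\]
They satisfy $\beta_+(\infty)=0$, $\beta_-(1)=-1$ and
\begin{equation}\label{ric}
\beta_\pm'=\mp2ik\beta_\pm+p(1-\beta_\pm^2).
\end{equation}
Direct substitution gives
\[
G=\frac{i(1+\beta_+)(1+\beta_-)}{2k(1-\beta_+\beta_-)},\qquad\Gamma=\frac{\beta_+-\beta_-}{1-\beta_+\beta_-},\qquad\Gamma'=-2ik\,\frac{\beta_++\beta_-}{1-\beta_+\beta_-}.
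\]
So \eqref{kb} follows once we show that $|\beta_\pm|\le1$ and $|1-\beta_+\beta_-|\ge1/C$.

From \eqref{ric},
\[
(|\beta_\pm|^2)'=\pm4\Im k\,|\beta_\pm|^2+2p\,\Re\beta_\pm\,(1-|\beta_\pm|^2).
\]
This gives $|\beta_-|\le1$. By \eqref{jost}, $|\beta_+|\le C/(|k|s)$ for large $|k|s$. The identity above shows that $s^{-2A}(1-|\beta_+|^2)$ is non-increasing. Hence $|\beta_+|<1$ everywhere, which implies $D\neq0$. Moreover $|\beta_+|\le1-1/C$ for $|k|s\ge1$, which settles that region.

For $|k|s\le1$ we use $p\le0$. The equation $(1+\beta_-)'=2ik\beta_-+p(1-\beta_-)(1+\beta_-)$ gives $|1+\beta_-|\le2|k|(s-1)$. Therefore
\[
(\ln|1-\beta_+\beta_-|)'=|p|\,\Re(\beta_++\beta_-)\le|p|\,|1+\beta_-|\le2A|k| .
\]
Integrating up to $s=1/|k|$ extends the lower bound to this region.

For the last claim, put $b=p/(2ik)$ and $e_\pm=\beta_\pm\mp b$. Then $e_++e_-=\beta_++\beta_-$ and $e_\pm'=\mp2ike_\pm-p\beta_\pm^2\mp b'$. For $s\ge s_1\equiv\max(1,A/\Im k)$ we have $|p|\le\Im k$, and so
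\[
\pm|e_\pm|'\ge\Im k\,|e_\pm|-|pb|-|b'| .
\]
Integrating, and using \eqref{adm} and $e_+(\infty)=0$, we obtain for $S\ge s_1$
\begin{equation}\label{tail}
\Im k\int_S^\infty(|e_+|+|e_-|)\,ds\le|e_-(S)|+\frac{C}{|k|S}.
\end{equation}
Take $S=s_1$ and use \eqref{kb} on $[1,s_1]$. This bounds $\int|\Gamma'|$. In particular $\Gamma$ has a limit, which is zero because $e_\pm$ are integrable and $b\to0$.
\end{proof}

We now follow $D$ along the family $z_t$ of Lemma~\ref{back}. Define
\[
L(k)=\int_0^1\partial_t\ln D_t\,dt=\ln(D/D_0).
\]
This function is holomorphic for $\Im k>0$ and continuous up to the real axis away from $0$. For $k>0$ it satisfies $2\Re L(\pm k)=\ln(P/P^0)$.

Put $y=z_td$. Differentiating the mode equation with respect to $t$ gives
\[
(y\,\partial_tv'-y'\,\partial_tv)'=(\sigma''+2p\sigma')\,vy .
\]
The bracket on the left vanishes at infinity, because $e^{iks}y$ and $e^{iks}y'$ are bounded while $e^{-iks}\partial_tv$ and $e^{-iks}\partial_tv'$ tend to zero. At $s=1$ it equals $-\partial_tv/z_t$. Hence
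\[
\partial_t\ln D=-\sigma(1)+\int_1^\infty(\sigma''+2p\sigma')G\,ds .
\]
Integrate by parts twice on $[1,S]$, using $G(1)=0$ and $\Gamma(1)=1$. For every $S\ge1$ we obtain the exact formula
\begin{equation}\label{master}
\partial_t\ln D=\int_1^S\sigma\Gamma'\,ds+(\sigma'G-\sigma\Gamma)(S)+\int_S^\infty(\sigma''+2p\sigma')G\,ds .
\end{equation}

By \eqref{sig} and \eqref{kb}, the right-hand side is at most
\[
C\Big[\delta|k|(S-1)+\delta+\frac{\mu}{|k|S}\Big].
\]
We may choose $S=\max(1,|k|^{-1}\sqrt{\mu/\delta})$. If $\Im k>0$, we may instead let $S\to\infty$ in \eqref{master} and use the last part of Lemma~\ref{kernel}. The two choices give
\begin{equation}\label{L}
|L(k)|\le C\min\Big(\sqrt{\delta\mu},\ \frac{\delta|k|}{\Im k}\Big).
\end{equation}

The second bound describes measurements with finite resolution. For $0<\Delta\le1$, define an average of width about $\Delta$ in $\ln k$ by
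\begin{equation}
\langle Q\rangle_\Delta(k)=\int_{-\infty}^\infty Q(ke^y)\,\frac{\Delta\cosh y}{\pi(\sinh^2y+\Delta^2)}\,dy .
\end{equation}
The weight is the Poisson kernel of the upper half-plane, folded onto $k>0$. Since $\Re L$ is bounded and harmonic,
\[
\langle\ln(P/P^0)\rangle_\Delta(k)=2\Re L(ke^{i\vartheta}),\qquad\vartheta=\arcsin\Delta .
\]
Cauchy's estimate on a disc of radius $\vartheta/2$ in the variable $\ln k$ bounds the derivatives of this average. We have proved the following.

\begin{theorem}
There are absolute constants $\delta_*,C,C_n>0$ with the following property. For every $R_*\ge0$, $\delta\le\delta_*$, $f\in\mathcal F(\delta,\mu)$ and $k>0$,
\[
\Big|\ln\frac{P_S}{P_S^0}\Big|+\Big|\ln\frac{r}{r^0}\Big|\le C\sqrt{\delta\mu},\qquad\Big|\ln\frac{P_T}{P_T^0}\Big|\le C\delta .
\]
For $P=P_S$, $P_T$ or $r$, and for $n\ge0$ and $0<\Delta\le1$,
\[
\Big|\frac{d^n}{d(\ln k)^n}\Big\langle\ln\frac{P}{P^0}\Big\rangle_\Delta\Big|\le\frac{C_n\,\delta}{\Delta^{n+1}} .
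\]
\end{theorem}

The cases $n=0,1,2$ are the band-averaged amplitude, tilt and running.

\section{The largest possible deviations}

We now take $\mu=1$ and ask how large the deviations can actually be. Define
\[
\mathcal K(y)=I_{3/2}(e^y)K_{3/2}(e^y),\qquad Q_n=9\int_{-\infty}^\infty|\mathcal K^{(n+2)}(y)|\,dy .
\]

\begin{theorem}
Let $P=P_S$ or $P=r$.

(a) As $\delta\to0$ and $k\to0$, uniformly on $\mathcal F(\delta,1)$,
\[
\Big|\frac{d^n}{d(\ln k)^n}\Big\langle\ln\frac{P}{P^0}\Big\rangle_1\Big|\le(Q_n+o(1))\,\delta ,
\]
and $Q_n$ cannot be replaced by a smaller number. One has $Q_0\le3$ and $Q_1\le8/\sqrt3$.

(b) For fixed $k$ and $R_*$, as $\delta\to0$,
\[
\frac{24\sqrt2}{\pi}-o(1)\le\frac1{\sqrt\delta}\sup_{f\in\mathcal F(\delta,1)}\Big|\ln\frac{P(k)}{P^0(k)}\Big|\le\frac{24}{\sqrt\pi}+o(1).
\]

(c) Fix $k$, $R_*$ and any number $T$. For all sufficiently small $\delta$ there are $f\in\mathcal F(\delta,1)$ and $k'\in(k,k+k\sqrt\delta]$ such that the slope of $\ln(P_S/P_S^0)$ between $\ln k$ and $\ln k'$ exceeds $T$.
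\end{theorem}

\begin{proof}
The tensor contribution is $o(\delta)$ in (a), by the argument below with $\sigma=O(\delta\varrho)$. It is $O(\delta)$ in (b), by Theorem~1. So it suffices to treat $P_S$.

To construct examples we prescribe a smooth $w$, compactly supported in $F>F_1$, with $|w|\le\delta$ and $w''>-\frac12$. The Legendre transform of $W$ then belongs to $\mathcal F(\delta,1)$.

\medskip\noindent
(a) Take any sequence of theories and values of $t$, with $\delta\to0$ and $k\to0$ in the sector $|\arg k-\pi/2|\le\pi/4$. Put $x=|k|s$. By Lemma~\ref{back}, $sp\to-1$ locally uniformly for $0<x<\infty$.

The functions $\beta_\pm$ are bounded and locally equicontinuous in $x$. Along a subsequence they therefore converge to solutions of \eqref{ric} for $z\propto1/x$. The limits satisfy $|\beta_+|\le C/x$ at large $x$ and $|1+\beta_-|\le2x$. These conditions select the Bessel solutions $K_{3/2}$ and $I_{3/2}$ respectively. The limiting kernels are thus
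\[
G/s=\mathcal K,\qquad\Gamma=\dot{\mathcal K}+3\mathcal K,
\]
with $\mathcal K$ evaluated at $\ell+\ln(-ik)$.

The part of $\int|\Gamma'|\,ds$ coming from $x<1/M$ is $O(1/M)$ by \eqref{kb}. In the limit, so is the part from $x>M$, by \eqref{tail} and the fact that the limiting $\beta_-$ is $O(1/x)$. Hence $\dot\Gamma-\ddot{\mathcal K}-3\dot{\mathcal K}\to0$ in $L^1(d\ell)$. Eq.~\eqref{master} with $S\to\infty$ now gives, uniformly in the sector,
\[
L=\int_0^\infty\sigma\,(\ddot{\mathcal K}+3\dot{\mathcal K})\,d\ell+o(\delta).
\]

Both kernels are integrable, and $\varrho\to0$ where they are concentrated. So the errors $O(\delta\varrho)$ in \eqref{fine} contribute $o(\delta)$. Using the second relation in \eqref{fine} and integrating by parts,
\[
3\int\sigma\dot{\mathcal K}\,d\ell=-\frac94\int j\ddot{\mathcal K}\,d\ell+o(\delta).
\]
The first relation in \eqref{fine} then gives $L=-\frac92\int w\ddot{\mathcal K}\,d\ell+o(\delta)$. By Cauchy's formula, for real $k\to0$,
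\begin{equation}\label{lin}
\frac{d^n}{d(\ln k)^n}\Big\langle\ln\frac{P_S}{P_S^0}\Big\rangle_1=-9\int_0^\infty w\,\mathcal K^{(n+2)}(\ell+\ln k)\,d\ell+o(\delta).
\end{equation}
This proves the upper bound.

To approach it, take $w=\delta\chi(\ell_0(F)+\ln k)$. Here $\chi$ is smooth and compactly supported, $|\chi|\le1$, and $\chi$ approximates the sign of $\mathcal K^{(n+2)}$. Let $\delta\to0$ first, so that $\ell-\ell_0\to0$ on the support, and then let $k\to0$.

For the numerical bounds we use the identity \cite{watson}
\[
I_{3/2}(x)K_{3/2}(x)=\int_0^\infty\frac{tJ_{3/2}^2(t)}{t^2+x^2}\,dt .
\]
It expresses $\mathcal K$ as a positive superposition of translates of $\frac12(1-\tanh y)$, with total weight $\mathcal K(-\infty)=\frac13$. The second and third derivatives of $\frac12(1-\tanh y)$ have $L^1$ norms $1$ and $8/(3\sqrt3)$. This gives the bounds on $Q_0$ and $Q_1$.

\medskip\noindent
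(b) In the rest of the proof, constants may depend on $k$ and $R_*$. For real $k$ we have $z_td=\Im(\bar D_tv)/k$. With $\psi=ks-\arg D_t$, eq.~\eqref{jost} gives
\[
\Re G=\frac{\sin2\psi}{2k}+O(1/s),\qquad\Re\Gamma'=-2k\sin2\psi+O(1/s).
\]
Insert these in \eqref{master} with $S=M/(k\sqrt\delta)$, where $M$ is fixed. The remainders, the boundary terms and the term $2p\sigma'G$ contribute $O(\delta\ln(1/\delta))$.

By \eqref{L}, applied to $t\sigma$, we may replace $\psi$ by $\psi_0=ks-\arg D_0$ at a cost $O(\delta)$. In the first integral we use \eqref{fine}. The term in $j$ contributes $O(\delta\ln S)$ after one integration by parts, since $\dot j=O(\delta)$. Also $\delta\int_1^S\varrho\,ds=o(\sqrt\delta)$. Therefore
\begin{equation}\label{res}
\ln\frac{P_S}{P_S^0}=18k\int_1^Sw\sin2\psi_0\,ds+\frac1k\int_S^\infty\sigma''\sin2\psi_0\,ds+o(\sqrt\delta),
\end{equation}
locally uniformly in $k$.

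The first term is at most $(36M/\pi+o(1))\sqrt\delta$ in modulus. For the second, \eqref{fine} and $w''>-\frac12$ give $\sigma''\le m/s^2$ on $s\ge S$, with a constant $m=4+o(1)$. Both $\int_S^\infty\sigma''\,ds=-\sigma'(S)$ and $\int_S^\infty s^{-2}\sin2\psi_0\,ds$ are $O(\delta)$. Hence the modulus of the second term is at most
\[
\frac1k\int_S^\infty\Big(\frac m{s^2}-\sigma''\Big)ds+O(\delta)=\Big(\frac4M+o(1)\Big)\sqrt\delta .
\]
The choice $M=\sqrt\pi/3$ gives the upper bound $24/\sqrt\pi$.

For the lower bound, put $x=ks_0(F)$ and $y=\sqrt\delta\,x$, and take
\[
w=\delta\,B(y)\,\chi\big(2x-2\arg D_0(k)\big).
\]
Here $B\in C_c^\infty(0,\infty)$ with $0\le B\le1$. The function $\chi$ is smooth and $2\pi$-periodic, with $|\chi|\le1$ and $\chi''\ge-q$.

On the support of $w$ we have $x_{,F}=(\frac34+o(1))x$ and $x_{,FF}=O(x)$, so
\[
w''=\tfrac94y^2B\chi''+o(1).
\]
The correction is therefore admissible for small $\delta$ provided $y^2B<2/(9q)$. On the support, $F=O(\ln(1/\delta))$, so Lemma~\ref{back} gives $k|s-s_0|=O(\sqrt\delta\ln(1/\delta))$. The correction thus stays in phase with the mode of the corrected theory.

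Apply \eqref{res} at $k'=k(1+\eta\sqrt\delta)$, with $\eta$ fixed. Let $\delta\to0$ and then $M\to\infty$. Averaging over the fast phase gives
\begin{equation}\label{limit}
\frac1{\sqrt\delta}\ln\frac{P_S(k')}{P_S^0(k')}\longrightarrow18\int_0^\infty dy\,B(y)\int_0^{2\pi}\frac{d\theta}{2\pi}\,\chi(\theta)\sin(\theta+2\eta y).
\end{equation}

Set $\eta=0$. Let $\chi$ be a mollification of the periodic function equal to $1-2(\theta-\pi/2)^2/\pi^2$ for $|\theta-\pi/2|\le\pi$. Its corners are convex, so $q=4/\pi^2$. As the mollification is removed, the inner integral tends to $4/\pi^2$. Let $B$ approach $\min(1,\pi^2/(18y^2))$, whose integral is $\pi\sqrt2/3$. The right-hand side of \eqref{limit} then approaches $24\sqrt2/\pi$.

\medskip\noindent
(c) Take $\chi=\cos\theta$, so that $q=1$. By \eqref{limit}, the slope between $\ln k$ and $\ln k'$ tends to
\[
\frac9\eta\int_0^\infty B(y)\sin(2\eta y)\,dy .
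\]
For small $\eta$ this is close to $18\int yB\,dy$. That integral is unbounded as $B$ approaches $\min(1,2/(9y^2))$. Choose first $B$, then $\eta\le1$, and finally $\delta$.
\end{proof}

\section{The exponential extension}

Let us return to the model of \cite{fmp},
\[
g=-2\lambda e^{-R},\qquad\lambda=\alpha\Lambda .
\]
For any real $\lambda\neq0$, choose $R_*$ so that $\delta=2|\lambda|e^{-R_*}\le\delta_*$. Then $f\in\mathcal F(\delta,\delta)$, and Theorem~1 shows that the spectra change by $O(\delta)$ at all wavenumbers.

The decay of $g$ gives much more. In slow roll it is familiar that the predictions of plateau models are insensitive to subleading terms \cite{klr}. The next result is a statement of this kind for the exact spectra.

\begin{theorem}
For the exponential model, the integral
\[
\mathcal N=\frac34\int_{F_1}^\infty\Big(\frac h\nu-\frac{h_0}{\nu_0}\Big)dF
\]
converges and is $O(\delta)$. For every $0<\gamma<2/3$, all $k\le1$, and $P=P_S$, $P_T$ or $r$,
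\[
\big|\ln P(k)-\ln P^0(e^{\mathcal N}k)\big|\le C_\gamma\,\delta\,e^{-\gamma N_k}.
\]
\end{theorem}

\begin{proof}
At $F=f'(R)$ we have $w=-g-g'^2/4$, $w'=-g'/2$ and $w''=-g''/(2f'')$. All three are $O(\delta E)$, where $E=e^{-(F-F_1)/2}$.

The elementary estimate in the proof of Lemma~\ref{back} shows that $j$, $\nu-\nu_0$ and $h-h_0$ are also $O(\delta E)$. Hence $\mathcal N=O(\delta)$ and $N-N_0=\mathcal N+O(\delta E)$. In particular $s/s_0$ is bounded above and below. Since $\ell_0=\frac34(F-F_1)+O(\ln(F/F_1))$, we have $E\le C_\gamma s^{-\gamma}$. From here on, constants may depend on $\gamma$.

Take as a new reference Starobinsky's solution with its scale factor multiplied by $e^{-\mathcal N}$. Its spectrum is $P^0(e^{\mathcal N}k)$, and its time variable is $\bar s=1+e^{\mathcal N}(s_0-1)$. It satisfies \eqref{time}, now with $\xi(F_1)=e^{-\mathcal N}$, as well as \eqref{deriv} and \eqref{adm}.

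By \eqref{time}, $ds/d\bar s=1+O(\delta s^{-\gamma})$. Because $\gamma<1$, it follows that $s/\bar s=1+O(\delta s^{-\gamma})$. At equal $\ell$, the values of $F$ and $X$ in the two theories therefore differ by $O(\delta s^{-\gamma})$. Then \eqref{pump} and \eqref{deriv} give
\[
|\sigma|+|\dot\sigma|+|\ddot\sigma|\le C_\gamma\,\delta\,s^{-\gamma}.
\]
Use \eqref{master} and \eqref{kb} with $S=1/k$. This gives
\[
|L|\le C_\gamma\delta\Big[k\int_1^{1/k}s^{-\gamma}ds+k^\gamma+\frac1k\int_{1/k}^\infty s^{-2-\gamma}ds\Big]\le C_\gamma\,\delta\,k^\gamma .\qedhere
\]
\end{proof}

The exponential term therefore cannot enhance the production of gravitational waves, except through the relabelling $N_k\to N_k-\mathcal N$ and an exponentially small remainder. This answers the question raised in \cite{fmp}.

It matters that we count e-folds from a fixed slice, because for the value $\lambda=0.1$ used in \cite{fmp} inflation never ends on the attractor. Indeed,
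\[
\sqrt{3\epsilon_V}=\frac{|R-2\lambda(2+R)e^{-R}|}{R^2+2\lambda(1+R)e^{-R}} .
\]
The branch $f'>0$, $f''>0$ lies in $R>-3/2$. The expression inside the modulus has the sign of $V_{,\phi}$. It is negative on that branch for $R\le0$ and increasing for $R\ge0$, so $V$ has a single minimum.

On the plateau side of the minimum, the ratio is at most $5/3$. For $R\ge0.6$ it is at most $1/R$. For smaller $R$ the numerator is below $0.32$ and the denominator is at least $0.2$. By \eqref{KG}, $\epsilon_H\le25/27$ until the field first reaches the minimum. Afterwards $\epsilon_H\le3-V_{\min}/H^2$, and the same bound persists because $H$ decreases.

\section{Discussion and conclusions}

The robustness of Starobinsky's model depends on what is measured. Under a correction of size $\delta/\alpha$ with $f''>0$, the tensor spectrum and all band-averaged quantities change by $O(\delta)$. At a single wavenumber, the largest relative change of $P_S$ and of $r$ lies asymptotically between $10.8\sqrt\delta$ and $13.6\sqrt\delta$. The local tilt can change by an arbitrary amount. The condition $f''>0$ is what makes the bounds possible: it limits $w''$ on one side, and so limits how long a ripple of given height can resonate with a mode.

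In the asymptotic regime of Theorem~2(a), the broad-band value of $r$ changes by a fraction at most $3\delta$, and that of $n_s$ by at most $4.7\delta$. Raising the tilt by $0.01$ at fixed $N_k$ then requires $\alpha\sup|g|\gtrsim2\times10^{-3}$, whatever the shape of the correction. The exponential model is far more rigid than these worst cases: on large scales its spectra only slide along Starobinsky's curves.

Our results concern linear perturbations of the classical action, in the Bunch--Davies state on the attractor. They do not cover unbounded terms such as $R^3$, nor the effect of reheating on the value of $N_k$. We have not evaluated $\delta_*$, $C$ or the $o(1)$ terms numerically, so the figures above are asymptotic. The exact coefficient in Theorem~2(b) remains open, within a factor $\sqrt{\pi/2}$.

\begin{thebibliography}{99}
\bibitem{star} A. A. Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980).
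\bibitem{dft} A. De Felice and S. Tsujikawa, Living Rev. Rel. {\bf 13}, 3 (2010).
\bibitem{act} T. Louis et al. [ACT Collaboration], arXiv:2503.14452.
\bibitem{fmp} J. C. Fabris, T. Miranda and O. F. Piattella, {\it An exponential correction to Starobinsky's inflationary model}, arXiv:1611.05326.
\bibitem{spot} \'A. de la Cruz-Dombriz, E. Elizalde, S. D. Odintsov and D. S\'aez-G\'omez, arXiv:1603.05537.
\bibitem{bow} D. J. Brooker, S. D. Odintsov and R. P. Woodard, arXiv:1606.05879.
\bibitem{duz} L. Del Grosso, A. Urbano and M. Ziccolella, arXiv:2607.09808.
\bibitem{piva} M. Piva, arXiv:2611.13112.
\bibitem{ks} H. Khodabakhshi and F. Shojai, arXiv:2611.21662.
\bibitem{habib} S. Habib, A. Heinen, K. Heitmann, G. Jungman and C. Molina-Par\'is, arXiv:astro-ph/0406134.
\bibitem{hitrik} M. Hitrik, J. Math. Anal. Appl. {\bf 258}, 223 (2001).
\bibitem{sb} D. S. Salopek and J. R. Bond, Phys. Rev. D {\bf 42}, 3936 (1990).
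\bibitem{cs} K. Chadan and P. C. Sabatier, {\bf Inverse problems in quantum scattering theory}, 2nd ed., Springer (1989), Chapter I.
\bibitem{gsr} E. D. Stewart, Phys. Rev. D {\bf 65}, 103508 (2002); C. Dvorkin and W. Hu, Phys. Rev. D {\bf 81}, 023518 (2010).
\bibitem{res} X. Chen, R. Easther and E. A. Lim, JCAP {\bf 04}, 010 (2008); R. Flauger and E. Pajer, arXiv:1002.0833.
\bibitem{watson} G. N. Watson, {\bf A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press (1944), Chapter XIII.
\bibitem{klr} R. Kallosh, A. Linde and D. Roest, JHEP {\bf 11}, 198 (2013).
\end{thebibliography}
\end{document}
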